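\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic functions of subordinate Brownian motions]{A short proof of
regularity of harmonic functions of subordinate Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mimica's a-priori continuity estimate for bounded
harmonic functions of subordinate Brownian motions. It uses the reflection
principle and one harmonic polynomial, and needs no estimates of the Green
function, the L\'evy density or the Poisson kernel. The argument gives more:
a scale invariant Lipschitz estimate, valid for every subordinator and in every
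dimension, with a constant that does not depend on the subordinator.
\end{abstract}

\maketitle

\section{Introduction}

Continuity of harmonic functions of a non-local operator is usually derived
from information about its kernel. When the kernel is comparable to
$|h|^{-d-\alpha}$ with $\alpha\in(0,2)$, H\"older estimates follow by iterating
a hitting estimate of Krylov--Safonov type (see \cite{BL}). Mimica \cite{Mi}
showed that this hitting estimate fails for a natural class of operators of
order $\alpha=0$, and nevertheless found a modulus of continuity for their
harmonic functions. The purpose of this note is to prove his theorem by an
elementary argument.

The setting is as follows. Let $S=(S_t\colon t\geq0)$ be a subordinator, not
identically zero, with Laplace exponent $\phi$, so that
$\E e^{-\lambda S_t}=e^{-t\phi(\lambda)}$. Let $W=(W_s,\P_x)$ be a Brownian
motion in $\R^d$ with generator $\Delta$, independent of $S$. The subordinate
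Brownian motion is the process $X_t=W(S_t)$, and its generator is
$-\phi(-\Delta)$. The order of this operator is specified by the condition
\begin{equation}\label{eq:rv}
 \lim_{\lambda\to+\infty}\frac{\phi'(\kappa\lambda)}{\phi'(\lambda)}
 =\kappa^{\frac{\alpha}{2}-1}\quad\text{for every }\kappa>0\,.
\end{equation}

{\bf Example 1:} For $\alpha\in(0,2)$, the exponent
$\phi(\lambda)=\lambda^{\alpha/2}$ satisfies \eqref{eq:rv}. It gives the
rotationally invariant $\alpha$-stable process.

{\bf Example 2:} For $\beta\in(0,2]$, the exponent
$\phi(\lambda)=\log(1+\lambda^{\beta/2})$ satisfies \eqref{eq:rv} with
$\alpha=0$. It gives the geometric $\beta$-stable process.

As in \cite{Mi}, we call a bounded measurable function $f\colon\R^d\to\R$
harmonic in an open set $D$ if
\begin{equation}\label{eq:harm}
 f(x)=\E_xf(X_{\tau_U}),\quad x\in U,
\end{equation}
whenever $U$ is a bounded open set with $\overline U\subset D$. Here
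$\tau_U=\inf\{t>0\colon X_t\notin U\}$.

The following is \cite[Theorem 1.1]{Mi}. There it is also assumed that
$d\geq3$ and that the L\'evy and potential measures of $S$ have decreasing
densities. We will not need these assumptions.

\begin{Thm}\label{tm:main}
Let $d\geq1$ and suppose that \eqref{eq:rv} holds with $\alpha\in[0,1)$. Then
there is $c=c(d,\phi)>0$ with the following property. If $r\in(0,\frac14)$ and
$f\colon\R^d\to\R$ is bounded and harmonic in $B_{4r}(0)$, then
\[
 |f(x)-f(y)|\leq c\|f\|_\infty\frac{\phi(r^{-2})}{\phi(|x-y|^{-2})}
 \quad\text{for all distinct }x,y\in B_{\frac r4}(0)\,.
\]
\end{Thm}

We deduce it from a stronger estimate in which $\phi$ does not appear.

\begin{Thm}\label{tm:lip}
Let $d\geq1$ and let $S$ be any non-zero subordinator. If $r>0$ and
$f\colon\R^d\to\R$ is bounded and harmonic in $B_{2r}(0)$, then
\[
 |f(x)-f(y)|\leq d\,\|f\|_\infty\frac{|x-y|}{r}
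 \quad\text{for all }x,y\in B_r(0)\,.
\]
\end{Thm}

The proof of Theorem \ref{tm:main} in \cite{Mi} starts from the asymptotics of
the L\'evy and potential densities of $S$, obtained by Laplace inversion and
Tauberian theorems. These are transferred to the jumping kernel and the Green
function of $X$, and then used to estimate differences of Green functions and
of Poisson kernels.

Several related results have been proved since. Kassmann and Mimica \cite{KaM}
allow kernels that depend on the space variable, and obtain a modulus of the
same kind raised to a power smaller than one. Kulczycki and Ryznar
\cite[Theorem 1.1]{KR} prove a pointwise gradient estimate for non-negative
harmonic functions of a class of isotropic L\'evy processes. It implies Theorem
\ref{tm:main} under an additional condition on the tail of the L\'evy density.
Their proof uses a `difference process' built by reflection, together with the
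scale invariant Harnack inequality, which in this setting is due to Kim and
Mimica \cite{KiM}. Grzywny and Kwa\'snicki
\cite[Theorem 1.7 and Remark 1.8]{GK} use potential theory of unimodal L\'evy
processes to show that bounded harmonic functions of every subordinate Brownian
motion are smooth. The constants in their statement depend on the process and,
in an unspecified way, on the distance to the boundary. Note that Theorem
\ref{tm:lip} also covers processes for which the scale invariant Harnack
inequality fails; such a subordinate Brownian motion was constructed by
Malmquist \cite{Ma}.

Here is the idea of our proof. Run two Brownian motions from $x$ and $y$ as
mirror images until they meet, let them move together afterwards, and
time-change both by the same $S$. The two resulting processes leave a ball
centered at $\frac{x+y}{2}$ at the same moment. A time-changed path cannot be
outside the ball unless the Brownian path has already left it. Hence, if the
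Brownian motions meet before leaving the ball, the two exit positions coincide,
\emph{whatever the subordinator does}. What remains is a gambler's ruin
estimate for Brownian motion.

The tools are not new. Coupling by reflection is classical (see Lindvall and
Rogers \cite{LR}), and Cranston \cite{Cr} used it for gradient estimates of
harmonic functions of diffusions. The subordinated reflection coupling is due to
B\"ottcher, Schilling and Wang \cite{BSW}, who applied it to transition
probabilities at a fixed time (see also \cite{Bo}). The polynomial in Lemma
\ref{lem:ruin} is the standard barrier from \cite[Section 3.4]{GT}. Our
contribution is the observation that the subordinator drops out when this
coupling is stopped on leaving a symmetric ball. We have not found this
observation, or Theorem \ref{tm:lip}, in the literature.

Section \ref{sec:prelim} contains two elementary lemmas, one on Brownian motion
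and one on $\phi$. In Section \ref{sec:diff} we compare the exit distributions
from two starting points. Both theorems are deduced in Section \ref{sec:main},
and Section \ref{sec:ex} gives examples.

{\bf Notation.} We write $B_r(x)$ for the open ball of radius $r$ about $x$,
$z_1$ for the first coordinate of $z\in\R^d$, and $e_1=(1,0,\ldots,0)$. The
supremum of $|f|$ over $\R^d$ is $\|f\|_\infty$. The words increasing and
decreasing are used in the weak sense.

\section{Preliminaries}\label{sec:prelim}

\subsection{Brownian motion}

Fix $0<a<r$, start $W$ at $x=ae_1$, and put
\begin{equation}\label{eq:times}
 \sigma=\inf\{s\geq0\colon \langle W_s,e_1\rangle=0\},\qquad
 \rho=\inf\{s\geq0\colon |W_s|\geq r\}\,.
\end{equation}
Both times are almost surely finite. Let $\theta z=(-z_1,z_2,\ldots,z_d)$ and
\begin{equation}\label{eq:refl}
 \widetilde W_s=\begin{cases}\theta W_s,& s<\sigma,\\
 W_s,& s\geq\sigma.\end{cases}
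\end{equation}
The reflection principle states that $\widetilde W$ is a Brownian motion started
at $-ae_1$. Indeed, $\theta W$ is such a Brownian motion and
$\theta W_\sigma=W_\sigma$. By the strong Markov property at $\sigma$, its law
does not change when $\theta W$ is replaced by $W$ after time $\sigma$.

\begin{Lem}\label{lem:ruin}
$\P_x(\rho<\sigma)\leq d\,\dfrac{a}{r}$\,.
\end{Lem}

\begin{proof}
The polynomial $h(z)=|z|^2+d\,z_1(r-z_1)$ satisfies $\Delta h=2d-2d=0$. Up to
time $\rho\wedge\sigma$ the process $W$ stays in the half-ball
$\{|z|\leq r,\ z_1\geq0\}$, where $h$ is bounded and $h(z)\geq|z|^2$. Optional
stopping therefore gives
\[
 r^2\,\P_x(\rho<\sigma)\leq\E_xh(W_{\rho\wedge\sigma})=h(x)
 =a^2+d\,a(r-a)\leq d\,ar\,.\qedhere
\]
\end{proof}

\subsection{Bernstein functions and subordinators}

The Laplace exponent of a non-zero subordinator is smooth and concave on
$(0,\infty)$, with $\phi(0+)=0$ and $\phi'>0$. In particular, $\phi'$ is
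decreasing and
\begin{equation}\label{eq:conc}
 \lambda\phi'(\lambda)\leq\phi(\lambda),\qquad
 \phi(\kappa\lambda)\leq\kappa\phi(\lambda)
 \qquad\text{for }\lambda>0,\ \kappa\geq1\,.
\end{equation}
Also $S_t\to\infty$ almost surely as $t\to\infty$, because $S$ is increasing and
$\E e^{-S_t}=e^{-t\phi(1)}\to0$.

The next lemma is a bound of Potter type. It is the only place where
\eqref{eq:rv} is used.

\begin{Lem}\label{lem:phi}
If \eqref{eq:rv} holds with $\alpha\in[0,1)$, then there is $c_0>0$ such that
\[
 \phi(\Lambda)\leq c_0\sqrt{\Lambda/\lambda}\;\phi(\lambda)
 \quad\text{for all }1\leq\lambda\leq\Lambda\,.
\]
\end{Lem}

\begin{proof}
Since $4^{\frac\alpha2-1}<\frac12$, there is $\lambda_0\geq1$ such that
$\phi'(4t)\leq\frac12\phi'(t)$ for $t\geq\lambda_0$. Suppose first that
$\lambda\geq\lambda_0$. If $4^k\lambda\leq t<4^{k+1}\lambda$ for an integer
$k\geq0$, then
\[
 \phi'(t)\leq2^{-k}\phi'(\lambda)\leq2\sqrt{\lambda/t}\;\phi'(\lambda)\,.
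\]
Integrating over $t\in[\lambda,\Lambda]$ and using \eqref{eq:conc}, we get
\[
 \phi(\Lambda)\leq\phi(\lambda)+4\sqrt{\lambda\Lambda}\,\phi'(\lambda)
 \leq5\sqrt{\Lambda/\lambda}\;\phi(\lambda)\,.
\]
For a general $\lambda\geq1$, apply this to the pair
$\lambda_0\lambda\leq\lambda_0\Lambda$. As
$\phi(\Lambda)\leq\phi(\lambda_0\Lambda)$ and
$\phi(\lambda_0\lambda)\leq\lambda_0\phi(\lambda)$, the claim follows with
$c_0=5\lambda_0$.
\end{proof}

\section{Difference estimates}\label{sec:diff}

In this section $S$ is an arbitrary non-zero subordinator.

\begin{Prop}\label{prop:diff}
Let $x,y\in\R^d$, $r>\frac{|x-y|}{2}$ and $U=B_r\bigl(\frac{x+y}{2}\bigr)$. For
every bounded measurable $f\colon\R^d\to\R$,
\[
 \bigl|\E_xf(X_{\tau_U})-\E_yf(X_{\tau_U})\bigr|
 \leq d\,\|f\|_\infty\frac{|x-y|}{r}\,.
\]
\end{Prop}

\begin{proof}
We may assume that $x\neq y$. After an isometry of $\R^d$ we have $x=ae_1$,
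$y=-ae_1$ and $U=B_r(0)$, where $a=\frac{|x-y|}{2}$. We work under $\P_x$, with
$\sigma$, $\rho$ and $\widetilde W$ as in \eqref{eq:times} and \eqref{eq:refl}.
Put
\[
 X_t=W(S_t),\qquad Y_t=\widetilde W(S_t)\,.
\]
Being a function of $W$, the Brownian motion $\widetilde W$ is independent of
$S$. Thus $Y$ is a copy of the subordinate Brownian motion started at $y$.

Since $|\widetilde W_s|=|W_s|$ for all $s$, the processes $X$ and $Y$ leave $U$
at the same time $\tau$. This time is almost surely finite, because
$S_t\to\infty$ and so $\P_x(\tau=\infty)\leq\P_x(|W(S_t)|<r)\to0$ as
$t\to\infty$.

By right continuity of $X$ we have $|W(S_\tau)|=|X_\tau|\geq r$. The definition
of $\rho$ then gives
\[
 S_\tau\geq\rho\,.
\]
On the event $\{\sigma\leq\rho\}$ it follows that $S_\tau\geq\sigma$, and hence
$X_\tau=Y_\tau$ by \eqref{eq:refl}. Therefore, by Lemma \ref{lem:ruin},
\begin{align*}
 \bigl|\E_xf(X_{\tau_U})-\E_yf(X_{\tau_U})\bigr|
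 &=\bigl|\E_x[f(X_\tau)-f(Y_\tau)]\bigr|\\
 &\leq2\|f\|_\infty\,\P_x(\rho<\sigma)
 \leq d\,\|f\|_\infty\frac{2a}{r}\,.\qedhere
\end{align*}
\end{proof}

\section{Regularity of harmonic functions}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{tm:lip}]
For $x,y\in B_r(0)$, the ball $U=B_r\bigl(\frac{x+y}{2}\bigr)$ contains $x$ and
$y$, and $\overline U\subset B_{2r}(0)$. Apply \eqref{eq:harm} at both points
and use Proposition \ref{prop:diff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Here $0<|x-y|<r<1$, so Lemma \ref{lem:phi} applies with $\lambda=r^{-2}$ and
$\Lambda=|x-y|^{-2}$. Together with Theorem \ref{tm:lip} it gives
\[
 |f(x)-f(y)|\leq d\,\|f\|_\infty\frac{|x-y|}{r}
 \leq c_0\,d\,\|f\|_\infty\frac{\phi(r^{-2})}{\phi(|x-y|^{-2})}\,.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Geometric stable processes}

For the processes of Example 2, the modulus in Theorem \ref{tm:main} is of order
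$\log(r^{-1})/\log(|x-y|^{-1})$. Whether a H\"older estimate holds was left open
in \cite{Mi}, and an affirmative answer follows from \cite{KR}. Theorem
\ref{tm:lip} gives this answer directly, with exponent one. The constant is the
same for all $\beta$, and also for the iterated geometric stable processes
considered in \cite{Mi}.

\subsection{Processes of higher order}

Theorem \ref{tm:lip} also applies when \eqref{eq:rv} holds with
$\alpha\in[1,2]$, a range in which \cite{Mi} gives no continuity estimate. One
such exponent is $\phi(\lambda)=\lambda/\log(1+\sqrt\lambda)$.

For $S_t=t$ the theorem is the classical interior estimate for the Laplacian. In
this case the function $f(z)=(-2r)\vee(z_1\wedge2r)$ is harmonic in $B_{2r}(0)$,
and
\[
 |f(x)-f(y)|=\|f\|_\infty\frac{|x-y|}{2r}
\]
for $x,y\in B_r(0)$ on the first coordinate axis. So, as an estimate for all
subordinators, Theorem \ref{tm:lip} can be improved only by a constant factor.

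\end{document}
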